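\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\widetilde{V}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Eff}{\operatorname{Eff}}

\title{Mori dream blowups of $\P^{1}\times\P^{n}$ via elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the blowup of $\P^{1}\times\P^{n}$ at $s$ very general
points is a Mori dream space, for every pair $(n,s)$ other than $(6,8)$.
In particular, the blowups of $\P^{1}\times\P^{2}$, $\P^{1}\times\P^{3}$
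and $\P^{1}\times\P^{4}$ at seven points are not Mori dream spaces. The
obstruction is a pencil of K3 surfaces carrying genus one fibrations whose
general fibres avoid the base curve of the pencil.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_{n,s}$ be the blowup of $\P^{1}\times\P^{n}$ at $s$ very general
points, over $\C$. A variety is a \emph{Mori dream space} if its Cox ring
is finitely generated. It is \emph{log Fano} if it has a klt boundary
$\Delta$ with $-(K+\Delta)$ ample.

\begin{theorem}\label{thm: main}
Let $n\geq2$ and $(n,s)\neq(6,8)$. The following are equivalent.
\begin{enumerate}
\item $X_{n,s}$ is log Fano.
\item $X_{n,s}$ is a Mori dream space.
\item $s\leq\max(6,n+1)$, or $(n,s)=(5,7)$.
\end{enumerate}
\end{theorem}

Grange, Postinghel and Prendergast-Smith \cite{GPP} proved that $X_{2,s}$
and $X_{3,s}$ are log Fano for $s\leq6$. Bolognesi, Massarenti and Poma
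\cite[Theorem~1.2]{BMP} proved that $X_{n,s}$ is log Fano for $s\leq n+1$.
In the other direction, it is observed in \cite{GPP} that $X_{n,s}$ is not
a Mori dream space when the blowup of $\P^{n}$ at $s$ points is not one.
The cases in between are Questions 6.11--6.13 of \cite{GPP}:
\begin{gather*}
X_{2,7},\ X_{2,8},\ X_{3,7};\qquad X_{4,6},\ X_{4,7},\ X_{4,8};\\
X_{n,n+2},\ X_{n,n+3}\quad(n\geq5).
\end{gather*}
Theorem~\ref{thm: main} answers the first two questions completely, and
the third for all but one variety.

\begin{remark}
We do not decide whether $X_{6,8}$ is a Mori dream space.
\end{remark}

The main difficulty is the case of seven points with $n=2,3,4$. Here the
blowup of $\P^{n}$ is log Fano, so the obstruction cannot come from a
factor. It comes from the following result on threefolds.

\begin{theorem}\label{thm: K3}
Let $n\in\{2,3,4\}$, let $V\subset\P^{1}\times\P^{n}$ be the intersection
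of $n-2$ general divisors of bidegree $(1,1)$, and let $\V$ be the blowup
of $V$ at seven very general points. Then $|-K_{\V}|$ is a pencil. Its very
general member $S$ is a smooth K3 surface, and restriction is an
isomorphism $\Pic(\V)\cong\Pic(S)$. Moreover, $S$ has a genus one
fibration, with fibre class $F$, and a line bundle $L$ such that
\[
K_{\V}\cdot F=L\cdot F=0
\]
and $L$ has infinite order on a very general fibre.
\end{theorem}

The fibres have rather high degree. For $n=2$ they are curves of bidegree
$(24,40)$ with multiplicities $14,14,12,12,12,10,10$ at the seven points.

Using a non-torsion line bundle on an elliptic curve to obstruct finite
generation is a classical idea, which appears in Nagata's work on
Hilbert's fourteenth problem \cite{Na1}. Totaro \cite{To} used elliptic
fibrations of positive Mordell--Weil rank for the same purpose.

\section{Mori dream spaces}\label{sec: MDS}

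For products of projective spaces of equal dimension, the point blowups
that are Mori dream spaces were classified by Mukai and Castravet--Tevelev
\cite{Mu,CT}. They are all log Fano \cite{AM,LP}. The classification is
governed by a Weyl group of Cremona transformations, which has no known
counterpart for unequal dimensions (see \cite{PP}).

We use three general facts. Log Fano varieties are Mori dream spaces
\cite[Corollary~1.3.2]{BCHM}. If $X_{n,s}$ is a Mori dream space, then so
is its image $X_{n,s-1}$ \cite{Ok}. Finally, on a Mori dream space the cone
of curves is rational polyhedral and nef divisors are semiample, and the
minimal model program for any divisor can be run, stays among Mori dream
spaces, and terminates \cite[Proposition~1.11]{HK}. In particular the cone
$\Eff(X)\subset\Pic(X)\otimes\Q$ of effective divisors is finitely
generated.

The next two lemmas are standard in spirit. They allow us to test finite
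generation on a fibre.

\begin{lemma}\label{lem: general fibre}
Let $X$ be a smooth projective rational variety with $\Eff(X)$ finitely
generated. Let $\Y\to Z$ be a smooth projective morphism of smooth
varieties with connected fibres, and suppose that there is a birational map
$\Y\dashrightarrow X$ contracting no divisor. Let $Y$ be a very general
fibre. Then the effective classes in the image of $\Pic(\Y)\to\Pic(Y)$ span
a finitely generated cone in $\Pic(Y)\otimes\Q$. In particular, if $Y$ is a
curve, then every line bundle on $\Y$ of degree zero on $Y$ is torsion on
$Y$.
\end{lemma}

\begin{proof}
Outside a subset of codimension two, $\Y$ is an open subset of $X$. So
$\Pic(X)$ maps onto $\Pic(\Y)$, and effective classes map onto effective
classes. Since $\Pic(\Y)$ is countable, semicontinuity shows that a line
bundle on $\Y$ which has a section on $Y$ becomes effective after twisting
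by a line bundle from $Z$. Thus the cone in question is the image of
$\Eff(X)$. If $Y$ is a curve, the cone contains all classes of positive
degree in the image. Being finitely generated, it also contains those of
degree zero, which are therefore torsion.
\end{proof}

\begin{lemma}\label{lem: special fibre}
Let $X$ be a Mori dream space, let $M$ be a semiample divisor, and let
$\Phi$ be a fibre of the associated morphism $X\to Z$ with connected
fibres. Let $N$ be a divisor which is nef on $\Phi$. Then there is a
birational contraction $X\dashrightarrow X'$ over $Z$ to a Mori dream
space, which is an isomorphism over a neighborhood of the image of $\Phi$,
with the following property. For $k\gg0$ the divisor $N+kM$ is semiample
on $X'$, and it contracts exactly the curves on which both $M$ and $N$ have
degree zero.
\end{lemma}

\begin{proof}
Run the minimal model program for $N$, using only extremal rays on which
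$M$ vanishes. The exceptional locus of each step is a union of
$N$-negative curves lying in fibres over $Z$, so it misses $\Phi$. Hence
each step is birational, and is an isomorphism over a neighborhood of the
image of $\Phi$. At the end $N$ is non-negative on every extremal ray on
which $M$ vanishes. On the finitely many other rays, $N+kM$ is positive for
$k\gg0$.
\end{proof}

We write $H_{1},H_{2}$ for the pullbacks to $X_{n,s}$ of the hyperplane
classes of $\P^{1}$ and $\P^{n}$, and $E_{i}$ for the exceptional divisor
over the point $p_{i}$. We put
\[
E=\sum_{i}E_{i},\qquad A=H_{1}+H_{2}-E.
\]
The same letters denote restrictions of these classes.

\section{$X_{n,s}$ as a family of blowups of $\P^{2}$ or $\P^{3}$}
\label{sec: model}

In this section $n\geq4$ and $s=n+q+1$, where $q$ is $1$ or $2$. Write
\[
\P^{n}=\P(\C^{s}/G),\qquad p_{i}=((1:a_{i}),[e_{i}]),
\]
where $e_{1},\dots,e_{s}$ is the standard basis and $G\subset\C^{s}$ is a
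very general subspace of dimension $q$. We multiply vectors in $\C^{s}$
componentwise. Put $a=(a_{i})$ and choose a splitting
\[
\C^{s}=W\oplus G\oplus aG.
\]
Let $P$ be the quotient of
\[
\{(z,t_{0},t_{1},g)\in W\times\C^{2}\times G\ :\ z\neq0,\
(t_{0},t_{1},g)\neq0\}
\]
by the two actions of $\C^{\times}$ which scale $(z,g)$ and
$(t_{0},t_{1},g)$ respectively. It is a $\P^{q+1}$-bundle over $\P(W)$. Put
$\lambda_{i}=a_{i}t_{0}-t_{1}$. The subvarieties
\[
\Sigma_{i}=\{\lambda_{i}=0,\ g_{i}=t_{0}z_{i}\}\subset P
\]
are pairwise disjoint, of codimension two, and smooth over $\P(W)$. Let
$\Y$ be the blowup of $P$ along all of them. Changing $W$ only changes $g$
by a linear function of $(t_{0},t_{1})$, so it does not affect $\Y$.

For very general $z$, the fibre $Y_{z}$ of $\Y\to\P(W)$ is as follows. If
$q=1$, it is the blowup of $\P^{2}$ at $s$ very general points. If $q=2$,
it is the blowup of $\P^{3}$ along $s$ very general lines meeting the line
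$t_{0}=t_{1}=0$.

\begin{proposition}\label{prop: model}
The varieties $\Y$ and $X_{n,s}$ are isomorphic in codimension one, and
the map to $\P(W)$ is given by $|A|$.
\end{proposition}

\begin{proof}
Send $(z,t_{0},t_{1},g)$ to $((t_{0}:t_{1}),[y])\in\P^{1}\times\P^{n}$,
where
\[
y_{i}=(t_{0}z_{i}-g_{i})/\lambda_{i}.
\]
Remove from $\Y$ the divisor $t_{0}=0$ and the proper transforms of the
divisors $\lambda_{i}=0$, and put $t=t_{1}/t_{0}$. What remains is the
space of solutions of
\[
(a-t)y=z-g,\qquad z\neq0,
\]
modulo scaling of $(y,z,g)$. Given $t$, each class in $\C^{s}/G$ has a
unique representative $y$ with $(a-t)y\in W\oplus G$. Hence this open set
maps isomorphically to an open subset of
$\P^{1}\times\P^{n}\setminus\{p_{1},\dots,p_{s}\}$. The coordinates of $z$
are $s-2q=2n+2-s$ independent forms of bidegree $(1,1)$ vanishing at the
$p_{i}$, so they span $H^{0}(A)$.

We check that the removed divisors are not contracted. We have
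\[
y_{i}-g_{i}/t_{1}=t_{0}(t_{1}z_{i}-a_{i}g_{i})/(t_{1}\lambda_{i}).
\]
So on $t_{0}=0$ the map is $[y]=[t_{1}z-ag]$, which is generically
injective. A general point of $\lambda_{i}=0$, with $t_{0}=1$, maps to the
point of $E_{i}$ with homogeneous coordinates $(z_{i}-g_{i}:\bar y)$. Here
$\bar y$ is the class of $\sum_{j\neq i}y_{j}e_{j}$ modulo $G+\C e_{i}$.
These coordinates determine
\[
(z_{i}-g_{i})e_{i}+(a-a_{i})\bar y=z-g\pmod{(a-a_{i})G},
\]
and hence they determine $(z,g)$.

Thus $\Y\dashrightarrow X_{n,s}$ contracts no divisor. Both varieties have
Picard number $s+2$, so the inverse map contracts none either.
\end{proof}

\section{The cases which are not Mori dream spaces}\label{sec: negative}

We now show that (2) implies (3) in Theorem~\ref{thm: main}, taking
Theorem~\ref{thm: K3} for granted. We also need two supplements to that
theorem. All three are proved in Section~\ref{sec: K3}.

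\begin{lemma}\label{lem: supplement}
In Theorem~\ref{thm: K3} the following hold.
\begin{enumerate}
\item If $n=3$, the base locus of $|-K_{\V}|$ is a $(-2)$-curve
$B\subset S$, and $2H_{2}-E$ is nef of square $2$ on $S$.
\item If $n=4$, then $A\cdot F=0$.
\end{enumerate}
\end{lemma}

Since we may forget points, it suffices to prove the next two propositions.

\begin{proposition}\label{prop: Eff}
The cone $\Eff(X_{n,s})$ is not finitely generated if $(n,s)=(2,7)$, if
$n\geq4$ and $s=n+3$, or if $n\geq7$ and $s=n+2$.
\end{proposition}

\begin{proof}
Let $S\subset\V$ be as in Theorem~\ref{thm: K3}. The pencil $|F|$ is free
and $H^{1}(S,F)=0$, so the fibration extends to the nearby members of
$|-K_{\V}|$. Since $K_{\V}\cdot F=0$, a general fibre misses the base
curve of $|-K_{\V}|$. Hence an open subset $U\subset\V$ is a smooth
projective family of genus one curves over a surface. The bundle $L$ has
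infinite order on one of these curves, and so on a very general one. For
$n=2$ we have $\V=X_{2,7}$, and Lemma~\ref{lem: general fibre} gives the
first case.

Next consider $X_{4,7}$, on which $|A|$ is a net, with base locus $T$. A
very general fibre of $X_{4,7}\setminus T\to\P(W)$ is $\V\setminus T$, with
$\V$ as in Theorem~\ref{thm: K3}. Indeed, we may choose the two divisors of
bidegree $(1,1)$ first and the seven points afterwards. On $\V$ the locus
$T$ is a divisor of class $A$. Since $A\cdot F=0$, we may shrink the base
of $U$ so that $U$ misses $T$. By Proposition~\ref{prop: model}, the
general fibres $\V\setminus T$ and $Y_{z}$ are isomorphic in codimension
one. We apply Lemma~\ref{lem: general fibre} to $U\dashrightarrow Y_{z}$
and conclude:
\begin{quote}
The blowup of $\P^{3}$ along seven very general lines meeting a given line
does not have a finitely generated effective cone.
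\end{quote}
The same then holds for more than seven such lines, since pushforward under
a blowdown is surjective on effective cones. For $n\geq4$ and $s=n+3$ this
blowup is the very general fibre of $\Y\to\P(W)$. The map
$\Pic(\Y)\to\Pic(Y_{z})$ is surjective, so Proposition~\ref{prop: model}
and Lemma~\ref{lem: general fibre} give the second case.

In the third case $Y_{z}$ is the blowup of $\P^{2}$ at $s\geq9$ very
general points. It has infinitely many $(-1)$-curves \cite{Na2}, and we
conclude in the same way.
\end{proof}

For $n=3$ the genus one curves only sweep out a divisor, so we have to
exhibit one of them as a special fibre of a contraction.

\begin{proposition}\label{prop: 37}
The variety $X=X_{3,7}$ is not a Mori dream space.
\end{proposition}

\begin{proof}
The unique member of $|A|$ is a threefold $\V$ as in
Theorem~\ref{thm: K3}, and $\Pic(X)=\Pic(\V)=\Pic(S)$. Put
\[
Q=2H_{2}-E,\qquad M=A+Q.
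\]
Since $-K_{X}=2A+Q$, we have $M|_{\V}=-K_{\V}$ and $M|_{S}=B$.

We first locate the base locus of $|M|$. Let $x_{1},\dots,x_{7}\in\P^{3}$
be the images of the $p_{i}$, and let $x_{8}$ be the eighth base point of
the net of quadrics through them. Let $\Gamma_{i}\subset X$ be the proper
transform of $\P^{1}\times\{x_{i}\}$. The base locus of $|Q|$ is
$\Gamma_{1}\cup\dots\cup\Gamma_{8}$. Since $H^{1}(X,Q)=0$, the system $|M|$
restricts onto $|-K_{\V}|$. It also contains $\V+|Q|$. Hence its base locus
lies in
\[
B\cup\Gamma_{1}\cup\dots\cup\Gamma_{8}.
\]

Every $\Gamma_{i}$ is disjoint from $S$. For $i\leq7$ this holds because
$A\cdot\Gamma_{i}=0$ and $\Gamma_{i}\not\subset\V$. For $i=8$, note that
$S$ is a family of plane cubics, so it lies on no quadric. As
$h^{0}(S,Q)=3$ by Lemma~\ref{lem: supplement}, the set $S\cap\Gamma_{8}$ is
the base locus of a complete linear system on $S$. On a K3 surface such a
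system has no isolated base points \cite[Corollary~3.2]{SD}. Also
$\Gamma_{8}\not\subset S$, because $H_{1}\cdot\Gamma_{8}=1$ while $H_{1}$
has degree divisible by $3$ on every class in $\Pic(S)$. So
$S\cap\Gamma_{8}=\emptyset$.

Suppose that $X$ is a Mori dream space, and run the minimal model program
for $M$. We have
\[
M\cdot B=-2,\qquad M\cdot\Gamma_{i}=-1\quad(i\leq7),\qquad
M\cdot\Gamma_{8}=1.
\]
These nine curves are disjoint, and no two have proportional classes. Any
$M$-negative curve lies in the base locus. By induction, each step of the
program flips one of $B,\Gamma_{1},\dots,\Gamma_{7}$ and replaces it with a
closed set on which $M$ is ample. After eight flips we reach a variety
$X_{1}$ on which $M$ is semiample. Let $S_{1}\subset X_{1}$ be the closure
of $S\setminus B$.

Since $h^{0}(S,kB)=1$ for all $k>0$, the surface $S_{1}$ lies in a fibre
$\Phi$ of the morphism defined by $M$. Each member of $|M|$ either contains
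$\Phi$ or misses it. So $\Phi$ lies in all the members which contain
$S_{1}$, and hence in the union of $S_{1}$, $\Gamma_{8}$ and the flipped
loci. The divisor $M$ is ample on $\Gamma_{8}$ and on the flipped loci, so
they meet $\Phi$ in a finite set. Since $\Phi$ is connected, $\Phi=S_{1}$,
and the complement of $S\setminus B$ in $S_{1}$ is finite.

Regard $F$ as a divisor on $X$. As $F\cdot B=0$, a multiple of $F$ is
pulled back from the contraction of $B$, on both sides of that flip. The
other flips take place away from $S$. Thus every curve in $S_{1}$ is the
proper transform of a curve in $S$ with the same $F$-degree. In particular
$F$ is nef on $\Phi$.

Lemma~\ref{lem: special fibre} now gives a Mori dream space on which
$M'=F+kM$ is semiample. Let $C\subset S\setminus B$ be a very general
member of $|F|$. The fibre through $C$ of the morphism defined by $M'$ is a
connected proper subset of $S_{1}$ made up of curves of $F$-degree zero, so
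it equals $C$. We apply Lemma~\ref{lem: special fibre} again, to $M'$, $C$
and $L$. It shows that $L|_{C}$ is semiample of degree zero, hence torsion.
This contradicts Theorem~\ref{thm: K3}.
\end{proof}

\section{The log Fano cases}\label{sec: positive}

By the results of \cite{GPP,BMP} quoted in the introduction, the following
proposition shows that (3) implies (1). Since (1) implies (2), this proves
Theorem~\ref{thm: main}.

\begin{proposition}\label{prop: log Fano}
The varieties $X_{4,6}$ and $X_{5,7}$ are log Fano.
\end{proposition}

We use Section~\ref{sec: model} with $q=1$ and $s\in\{6,7\}$. We may assume
that $g=(w,\dots,w)$. A fibre of $P$ is then a plane with coordinates
$(t_{0}:t_{1}:w)$ and marked points $(1:a_{i}:z_{i})$. Give $z$, $t_{j}$
and $w$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$, so that $A=(1,0)$ and
$-K_{P}=(s-1,3)$. The usual determinants define the following divisors on
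$P$:
\begin{itemize}
\item $\ell_{ij}$, the line through two marked points, of bidegree $(1,1)$;
\item $\gamma_{12345}$, the conic through the first five, of bidegree
$(4,2)$;
\item $\nu_{ijk}$, the locus where three are collinear, of bidegree
$(1,0)$.
\end{itemize}
Put
\begin{align*}
\Theta&=\ell_{12}+\ell_{34}+\ell_{56},&\nu&=\nu_{156}&&(s=6),\\
\Theta&=\gamma_{12345}+\ell_{67},&\nu&=\nu_{567}&&(s=7).
\end{align*}
In both cases $-K_{P}=\Theta+(8-s)A$.

\begin{lemma}\label{lem: lc}
The pair $(P,\Theta+\nu)$ is log canonical.
\end{lemma}

\begin{proof}
Call a polynomial \emph{lc} if it defines a log canonical pair at the
origin. By homogeneity, it suffices to show that the equation $f$ of
$\Theta+\nu$ is lc. Being lc is an open condition in families
\cite[\S8]{Ko}. By inversion of adjunction \cite{Ka}, if $x$ is a linear
form and $h|_{x=0}$ is lc, then $xh$ is lc. We refer to the passage from
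$xh$ to $h|_{x=0}$ as \emph{restricting along} $x$. We ignore non-zero
constant factors.

For $s=6$ take $W=\{z_{5}=z_{6}=0\}$, so that $\ell_{56}=w$ and
$\nu=z_{1}$. Restricting $f$ along $w$ and $z_{1}$ gives
\[
z_{2}\lambda_{1}(z_{3}\lambda_{4}-z_{4}\lambda_{3}).
\]
Restricting this along $\lambda_{1}$ gives a product of three independent
linear forms, which is lc.

For $s=7$ take $W=\{z_{6}=z_{7}=0\}$, so that $\ell_{67}=w$ and
$\nu=z_{5}$. Put $\alpha_{i}=a_{i}-a_{5}$. Restricting $f$ along $w$ and
$z_{5}$ gives
\[
\lambda_{5}\det(\alpha_{i}\lambda_{i},\ z_{i},\ \alpha_{i}z_{i},\
z_{i}^{2})_{1\leq i\leq4}.
\]
Restrict further along $\lambda_{5}$ and $t_{0}$, and substitute
$z_{i}=\alpha_{i}(x+\epsilon_{i})$ with $\epsilon_{4}=0$. With
$\beta_{i}=1/\alpha_{i}$, the result is
\[
x\det(1,\beta_{i},\epsilon_{i},\epsilon_{i}^{2})
+\det(1,\beta_{i}\epsilon_{i},\epsilon_{i},\epsilon_{i}^{2}).
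\]
Rescaling $x$ degenerates this to its first term. The $\beta_{i}$ are
general, so we may specialize them to $(0,0,1,1)$. We obtain
$x(\epsilon_{1}-\epsilon_{2})\epsilon_{3}
(\epsilon_{1}+\epsilon_{2}-\epsilon_{3})$, which is lc.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: log Fano}]
Let $\Delta$ be the average of the divisors $\Theta'$ obtained from
$\Theta$ by permuting the indices. We claim that $(P,\Delta)$ is klt.
Otherwise it has a log canonical center $Z$, which is then a log canonical
center of every $(P,\Theta')$. By Lemma~\ref{lem: lc}, $Z$ lies in no
$\nu_{ijk}$. So a general point $x\in Z$ lies in a plane in which no three
marked points are collinear.

Some $\Theta'$ cuts this plane in a curve which misses $x$ or is smooth at
$x$. For $s=7$, the conics are smooth and we choose the line to miss $x$.
For $s=6$, any choice works if $x$ is a marked point. If it is not, the
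pairs $\{i,j\}$ with $x\in\ell_{ij}$ are disjoint, and we choose three
lines avoiding these pairs. It follows that $Z$ is a divisor. But the
$\Theta'$ have no common component, so the claim holds.

The divisor $\Delta$ has multiplicity one along each $\Sigma_{i}$. So its
proper transform $\widetilde\Delta$ is a klt boundary on $\Y$, and
\[
-K_{\Y}\sim_{\Q}\widetilde\Delta+(8-s)A.
\]
Since $\widetilde\Delta$ is ample on the general fibre, which is a del
Pezzo surface, $\widetilde\Delta+kA$ is big for $k\gg0$. Since
$\widetilde\Delta$ is effective, $-K_{\Y}$ is big. As $A$ is free on $\Y$,
there is also a klt boundary $\Delta'\sim_{\Q}-K_{\Y}$. Both properties
pass to $X=X_{n,s}$ by Proposition~\ref{prop: model}. Write
$-K_{X}\sim_{\Q}H+N$ with $H$ ample and $N$ effective. For small
$\varepsilon>0$, the boundary $(1-\varepsilon)\Delta'+\varepsilon N$ makes
$X$ log Fano.
\end{proof}

\section{The geometry of the K3 surfaces}\label{sec: K3}

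We prove Theorem~\ref{thm: K3} and Lemma~\ref{lem: supplement} by
constructing the surface first and the threefold afterwards.

For $n\in\{2,3,4\}$, let $\Lambda_{n}$ be the lattice with basis
$H_{1},H_{2},E_{1},\dots,E_{7}$ and products
\[
H_{1}\cdot H_{2}=3,\qquad H_{2}^{2}=2n-2,\qquad E_{i}^{2}=-2,
\]
all others being zero. It is even, of signature $(1,8)$ and discriminant
$9\cdot2^{7}$. We denote the class $aH_{1}+bH_{2}-\sum m_{i}E_{i}$ by
$(u,b;m_{1},\dots,m_{7})$, where $u=3a+(n-1)b$. Thus
\begin{equation}\label{eq: congruence}
u\equiv(n-1)b\pmod 3
\end{equation}
and
\[
(u,b;m)\cdot(u',b';m')=ub'+u'b-2\sum m_{i}m_{i}'.
\]
Using exponents for repeated entries, put
\[
\kappa=(4-n)H_{1}+3H_{2}-2E=(9,3;2^{7})
\]
and
\[
F=\begin{cases}
(32,8;7^{2},6^{3},5^{2})&n=2,\\
(13,5;4,3^{5},2)&n=3,\\
(12,4;3^{4},2^{3})&n=4.
\end{cases}
\]
Then $\kappa^{2}=-2$, the class $F$ is primitive, and
$F^{2}=F\cdot\kappa=0$. For $n=4$ we have $A=(6,1;1^{7})$, so
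$A\cdot F=0$. For $n=3$ the class $2H_{2}-E=(4,2;1^{7})$ has square $2$.

Say that a K3 surface $S$ has \emph{type} $n$ if $\Pic(S)=\Lambda_{n}$,
the class $H_{1}$ is nef, and the classes $E_{i}$ and $H_{1}-E_{i}$ are
effective. Every even lattice of signature $(1,8)$ is the Picard lattice
of a K3 surface \cite[Corollary~2.9]{Mo}. The other conditions can be
arranged by a sign change and reflections, since the classes of square
$-2$ orthogonal to $H_{1}$ are the $kH_{1}\pm E_{i}$. So surfaces of type
$n$ exist. On such a surface, $|H_{1}|$ defines a genus one fibration
$\pi:S\to\P^{1}$. The components of its reducible fibres are the $E_{i}$
and the $H_{1}-E_{i}$.

The next lemma is proved in Section~\ref{sec: nef}.

\begin{lemma}\label{lem: nef}
On a K3 surface of type $n$, the class $F$ is nef. If $n=3$, then $\kappa$
is the class of an irreducible curve and $2H_{2}-E$ is nef.
\end{lemma}

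Thus $|F|$ is a genus one fibration. The class $\kappa$ is effective by
Riemann--Roch. As $\kappa\cdot F=0$, a moving part of $|\kappa|$ would be a
positive multiple of $F$. This is impossible because
$F\cdot H_{1}>9=\kappa\cdot H_{1}$. Hence
\begin{equation}\label{eq: kappa}
h^{0}(S,\kappa)=1,\qquad h^{1}(S,\kappa)=0.
\end{equation}

\begin{lemma}\label{lem: L}
A K3 surface of type $n$ has a line bundle $L$ with $L\cdot F=0$ which has
infinite order on a very general member of $|F|$.
\end{lemma}

\begin{proof}
We have $F\cdot(E_{i}-E_{j})=2$ for suitable $i,j$. So the negative
definite rank seven lattice $F^{\perp}/\Z F$ has discriminant at least
$9\cdot2^{7}/4$ in absolute value. By Hadamard's inequality, a definite
rank seven lattice with seven independent vectors of square $-2$ has
discriminant at most $2^{7}$. Hence some $L\in F^{\perp}$ is not a rational
combination of components of fibres of $|F|$. No non-zero multiple of $L$
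is then trivial on the generic fibre, and so none is trivial on a very
general fibre.
\end{proof}

\begin{lemma}\label{lem: embedding}
A K3 surface $S$ of type $n$ is an anticanonical divisor in the blowup of
$V$ at some seven distinct points, and $H_{1},H_{2},E_{i}$ are the
restrictions of the classes with the same names.
\end{lemma}

\begin{proof}
Contract the curves $E_{i}$ to nodes. All fibres of $\pi$ become integral,
and $H_{2}$ embeds them as plane cubics. So the nodal surface embeds in the
$\P^{2}$-bundle of quotients of $\mathcal{U}=\pi_{*}\O(H_{2})$. This bundle
has rank $3$ and Euler characteristic $\chi(S,H_{2})=n+1$, so its degree
is $n-2$.

Suppose that $H_{2}-kH_{1}$ is effective. It is then the sum of one
irreducible curve with $b=1$, and of curves in fibres of $\pi$. The former
has square at least $-2$, so it has $u\geq-1$. The latter have $u\geq0$.
Hence $n-1-3k\geq-1$. If equality holds, then $(n,k)=(3,1)$ and the class
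is itself that of a $(-2)$-curve, so it has only one section. It follows
that
\[
\mathcal{U}=\O(1)^{n-2}\oplus\O^{5-n}.
\]
This is also the cokernel of a general map $\O(-1)^{n-2}\to\O^{n+1}$, so
the $\P^{2}$-bundle is $V$. Blowing up the seven nodes gives a threefold
containing $S$, whose Picard group restricts isomorphically to $\Pic(S)$.
By adjunction $S$ is anticanonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: K3} and
Lemma~\ref{lem: supplement}]
In Lemma~\ref{lem: embedding} the normal bundle of $S$ is $\kappa$. By
\eqref{eq: kappa}, the threefold has $h^{0}(-K)=2$ and $h^{1}(-K)=0$. So
the anticanonical pencil, and $S$ with it, deforms as the seven points
move. The Picard group of a very general surface in this family contains
$\Lambda_{n}$, and it injects into $\Pic(S)=\Lambda_{n}$ by specialization.
So that surface again has type $n$. All assertions now follow from
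Lemmas~\ref{lem: nef} and \ref{lem: L}.
\end{proof}

\section{Nef divisors on $S$}\label{sec: nef}

It remains to prove Lemma~\ref{lem: nef}. Let $R=(u,b;m)$ be a
$(-2)$-curve on $S$. Put $\sigma=\sum m_{i}$ and $c=R\cdot\kappa$, so that
\begin{equation}\label{eq: root}
\sum m_{i}^{2}=bu+1,\qquad c=3u+9b-4\sigma.
\end{equation}
The classes $F$ and, for $n=3$, $2H_{2}-E$ are effective by Riemann--Roch.
So it suffices to test their nefness on such curves. If $b=0$, then $R$ is
$E_{i}$ or $H_{1}-E_{i}$, and it has positive intersection with $\kappa$,
$F$ and $2H_{2}-E$. From now on $b\geq1$.

\begin{lemma}\label{lem: c negative}
If $c<0$, then $R=\kappa$, or else $n=4$ and $R$ is $(6,1;1^{7})$ or
$(3,2;1^{7})$. In each case $R\cdot F=0$.
\end{lemma}

\begin{proof}
The curve $R$ is a component of an effective divisor of class $\kappa$,
so $b\leq3$. For every integer $r$ we have
$\sum(m_{i}-r)(m_{i}-r-1)\geq0$. With \eqref{eq: root} this gives
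\[
(2r+1)\sigma\leq bu+1+7r(r+1),\qquad 4\sigma\geq3u+9b+1.
\]
For $b=1$, the cases $r=0,1$ force $u=6$. For $b=2$, they force $u=3$. In
both cases $m=(1^{7})$, and \eqref{eq: congruence} requires $n=4$. For
$b=3$, the cases $r=1,2$ give $8\leq u\leq10$, so $u=9$ by
\eqref{eq: congruence}. Then $\sigma\geq14$ and $\sum m_{i}^{2}=28$, so
$m=(2^{7})$.
\end{proof}

Since $\kappa$ is effective and $\kappa^{2}<0$, some $(-2)$-curve has
$c<0$. For $n=3$ this shows that $\kappa$ is irreducible. The following
lemma therefore completes the proof of Lemma~\ref{lem: nef}.

\begin{lemma}\label{lem: c nonnegative}
If $c\geq0$, then $R\cdot F\geq0$. If moreover $n=3$, then
$R\cdot(2H_{2}-E)\geq0$.
\end{lemma}

\begin{proof}
Put
\[
v=7\sum m_{i}^{2}-\sigma^{2}=\sum_{i<j}(m_{i}-m_{j})^{2}.
\]
Then $v\geq0$, and $v\geq6$ unless all the $m_{i}$ are equal.

\medskip\noindent\emph{The case $n=2$.}
Put $k=2u+8b-3\sigma$ and $\phi=m_{1}+m_{2}-m_{6}-m_{7}$, so that
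$R\cdot F=4k-2\phi$. We have $u=5b+3c-4k$ and $\sigma=6b+2c-3k$. By
\eqref{eq: root},
\begin{align*}
v&=7-(b^{2}+3bc+4c^{2})+k(8b+12c-9k)\\
&=7+7k^{2}-\tfrac74c^{2}-\left(b+\tfrac32c-4k\right)^{2}.
\end{align*}
The first line shows that $k\geq0$. The second line and the
Cauchy--Schwarz inequality give $\phi^{2}\leq4v/7\leq4+4k^{2}$. If
$R\cdot F<0$, then $\phi\geq2k+1$, and so $k=0$ and $v\geq6$. This forces
$b=1$, $c=0$ and $u=5$, contradicting \eqref{eq: congruence}.

\medskip\noindent\emph{The case $n=3$.}
Put $k=u+2b-\sigma$ and $\phi=m_{1}-m_{7}$, so that
\[
R\cdot(2H_{2}-E)=2k,\qquad R\cdot F=c+2k-2\phi.
\]
We have $u=b+4k-c$ and $\sigma=3b+3k-c$. By \eqref{eq: root},
\begin{align*}
v&=7-(2b^{2}+bc+c^{2})+k(10b+6c-9k)\\
&=7+\tfrac72\left(k+\tfrac c2\right)^{2}-\tfrac74c^{2}
-2\left(b+\tfrac c4-\tfrac52k\right)^{2}.
\end{align*}
The first line shows that $k\geq0$. If $k=0$, it gives $v\leq5$, so
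$\phi=0$ and $R\cdot F\geq0$. Let $k\geq1$. The second line gives
\[
\phi^{2}\leq\tfrac27v\leq\left(k+\tfrac c2\right)^{2}+2-\tfrac12c^{2}.
\]
For $c=0$ this excludes $\phi\geq k+1$. For $c\geq1$ it excludes
$\phi\geq k+\frac c2+\frac12$. Hence $R\cdot F\geq0$.

\medskip\noindent\emph{The case $n=4$.}
Here $3$ divides $u$, so $bu\geq-1$ implies $u\geq0$. Put $d=b+u/3$. Then
$d\geq1$, $bu\leq\frac34d^{2}$ and $c=9d-4\sigma$. Put
$\tau=m_{1}+m_{2}+m_{3}+m_{4}$, and suppose that the integer
\[
y=-\tfrac12R\cdot F=2\sigma+\tau-6d
\]
is positive. We have $\tau=\frac32d+\frac12c+y$ and
$\sigma-\tau=\frac34d-\frac34c-y$. Therefore
\begin{align*}
\tfrac34d^{2}+1\geq\sum m_{i}^{2}
&\geq\tfrac14\tau^{2}+\tfrac13(\sigma-\tau)^{2}\\
&=\tfrac34d^{2}+\tfrac14dy+\tfrac14\left(y+\tfrac12c\right)^{2}
+\tfrac13\left(y+\tfrac34c\right)^{2}.
\end{align*}
If $c\geq1$, the last term alone exceeds $1$. If $c=0$, then $4$ divides
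$d$, so $\frac14dy\geq1$, and the last two terms are positive. Both cases
are contradictory, and so $R\cdot F\geq0$.
\end{proof}

\end{document}
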